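\documentclass[10pt]{article}

\usepackage{hyperref}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bary}{\operatorname{bar}}
\newcommand{\cT}{\mathcal{T}}

\title{A sharp Blaschke--Santal\'o inequality on the discrete cube\\ and other product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a sharp analogue of the symmetrized Talagrand inequality on $\{-1,1\}^n$. Under a centering condition it raises the exponent in Borell's reverse hypercontractive inequality from $1-\rho$ to $1-\rho^2$, and it yields the functional Blaschke--Santal\'o inequality in the central limit. The proof couples two measures by revealing their coordinates in opposite orders. The same coupling gives the optimal exponent for the volume product on the cube, and doubles the constant in Talagrand's convex distance inequality for sets with unbiased marginals. It also identifies the best transport-entropy inequality with prescribed marginals, for every additive cost on every finite product space.
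\end{abstract}

\section{Introduction}

This note shows that the Blaschke--Santal\'o inequality has a sharp counterpart on the discrete cube, and that the phenomenon behind it is common to all finite product spaces. Let $\sigma$ be the uniform measure on $\{-1,1\}^n$, and let $P_\rho(x,y) := \prod_i (1+\rho x_iy_i)/4$ be the law of a pair of $\rho$-correlated uniform points. Write $D$ for relative entropy, $\Pi(\mu,\nu)$ for the set of couplings of $\mu$ and $\nu$, and $\bary(\mu) := \int x\,d\mu$.

\begin{theorem}\label{thm:cube}
For $0\leq\rho<1$ and all probability measures $\mu,\nu$ on $\{-1,1\}^n$,
\begin{align}
(1-\rho^2)\min_{\pi\in\Pi(\mu,\nu)} D(\pi\|P_\rho) \leq D(\mu\|\sigma)+D(\nu\|\sigma)-\rho\,\langle\bary(\mu),\bary(\nu)\rangle. \label{eq:main}
\end{align}
In particular, the last term disappears if $\mu$ is centered. The factor $1-\rho^2$ cannot be increased, even for symmetric measures on $\{-1,1\}^2$.
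\end{theorem}

The model for \eqref{eq:main} is Fathi's inequality $W_2(\mu,\nu)^2\leq 2D(\mu\|\gamma)+2D(\nu\|\gamma)$, where $\gamma$ is the standard Gaussian measure and $\mu$ is centered \cite{Fat}. That inequality is dual to the functional Blaschke--Santal\'o inequality, and \eqref{eq:main} has a functional form too. Put $p := 1-\rho^2$. Given nonzero $f,g:\{-1,1\}^n\to[0,\infty)$, take $d\mu\propto f^pd\sigma$ and $d\nu\propto g^pd\sigma$. Combining \eqref{eq:main} with the Gibbs inequality $\log\int f(x)g(y)\,dP_\rho\geq\int\log(f(x)g(y))\,d\pi-D(\pi\|P_\rho)$ gives
\begin{align}
\int f(x)g(y)\,dP_\rho \geq \|f\|_{L^p(\sigma)}\|g\|_{L^p(\sigma)}\exp\Big(\frac{\rho}{p}\,\langle\bary(\mu),\bary(\nu)\rangle\Big). \label{eq:functional}
\end{align}
The exponential factor equals $1$ when $f^p$ is centered, for instance when $f$ is even. Borell's reverse hypercontractive inequality \cite{Bor,MORSS} has the exponent $p=1-\rho$, and it follows from \eqref{eq:main} in the same way, since $|\bary(\mu)|^2\leq 2D(\mu\|\sigma)$. We explain in Section \ref{sec:remarks} how \eqref{eq:functional} implies the Euclidean Blaschke--Santal\'o inequality.

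There is also a version for sets. Logarithms are natural, $H$ is Shannon entropy, and $h(s):=-s\log s-(1-s)\log(1-s)$.

\begin{theorem}\label{thm:sets}
Let $A,B\subset\{-1,1\}^n$ be nonempty and let $0\leq t\leq1$. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $\sum_{x\in A}x=0$, and $\langle x,y\rangle\leq tn$ for all $x\in A$ and $y\in B$;
\item the numbers $\langle x,y\rangle$, for $x\in A$ and $y\in B$, lie in some interval of length $2tn$.
\end{enumerate}
Then $|A|\,|B|\leq 2^ne^{nh(t/2)}$. In both cases the exponent is optimal for every $t$.
\end{theorem}

Case (i) has the form of the classical inequality: $A$ is centered and $B$ lies in a dilate of its polar. The centering matters, since for $t=0$ two opposite Hamming balls would otherwise give $|A||B|\approx2^{1.62n}$. Case (ii) requires no centering or symmetry. A version of Theorem \ref{thm:sets} for correlated pairs, with the optimal exponent at every $\rho$, is given in Proposition \ref{prop:rectangles}.

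The gain from centering is not special to the cube, and we can say exactly how large it is in general. Fix a finite set $\Omega$, a cost $c:\Omega\times\Omega\to\mathbb{R}$, and constants $\varepsilon,\lambda,\lambda'\geq0$. For probability measures $\mu,\nu$ on $\Omega^n$, with one-dimensional marginals $\mu_i,\nu_i$, set
$$
\cT(\mu,\nu) := \min_{\pi\in\Pi(\mu,\nu)}\Big\{\int\sum_{i=1}^nc(x_i,y_i)\,d\pi-\varepsilon H(\pi)\Big\},\qquad G(\mu,\nu) := \cT(\mu,\nu)+\lambda H(\mu)+\lambda'H(\nu).
$$
The case $\varepsilon=0$ is ordinary optimal transport, and the minimum in \eqref{eq:main} is an instance of $\varepsilon=1$. For probability measures $\bar\alpha,\bar\beta$ on $\Omega$, define
$$
\Phi(\bar\alpha,\bar\beta) := \sup\EE[G(\alpha,\beta)],
$$
where the supremum is over \emph{independent} random probability measures $\alpha,\beta$ on $\Omega$ that take finitely many values and satisfy $\EE[\alpha]=\bar\alpha$ and $\EE[\beta]=\bar\beta$.

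\begin{theorem}\label{thm:general}
For every $n$ and all probability measures $\mu,\nu$ on $\Omega^n$,
\begin{align}
G(\mu,\nu)\leq\sum_{i=1}^n\Phi(\mu_i,\nu_i). \label{eq:general}
\end{align}
Conversely, $\Phi(\bar\alpha,\bar\beta)$ is the supremum of $G(\mu,\nu)/n$ over all $n$ and all $\mu,\nu$ whose one-dimensional marginals equal $\bar\alpha$ and $\bar\beta$, respectively.
\end{theorem}

Once the marginals of $\mu$ are fixed, $-H(\mu)$ differs from the relative entropy with respect to a product measure by a known constant. So Theorem \ref{thm:general} reduces every dimension-free inequality of this type to a computation in dimension one.

The method also handles the convex distance $d_T(y,A) := \sup_{w}\min_{x\in A}\sum_iw_i1_{x_i\neq y_i}$, where $w$ ranges over the nonnegative unit vectors of $\mathbb{R}^n$. Talagrand \cite{Tal95} proved that $\int e^{d_T(y,A)^2/4}dP\leq1/P(A)$ for every product measure $P$.

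\begin{theorem}\label{thm:convex}
Let $P$ be a product measure on $\Omega^n$, and let $P(A)>0$. If $P(\,\cdot\,|A)$ has the same one-dimensional marginals as $P$, then
$$
\int e^{d_T(y,A)^2/2}\,dP(y)\leq\frac{1}{P(A)}.
$$
If $P=\sigma$ and $A=-A$, then $1/2$ can be replaced by $1$. Both constants are optimal.
\end{theorem}

On the cube, $2d_T(y,A)$ is the Euclidean distance from $y$ to the convex hull of $A$. Hence an even, convex, $1$-Lipschitz function $F$ with median $M$ under $\sigma$ satisfies $\sigma(F>M+t)\leq2e^{-t^2/4}$. This applies to norms of Rademacher sums, for which the classical exponent is $t^2/8$ \cite{Tal88}.

The functional Blaschke--Santal\'o inequality is due to Ball \cite{Ball} for even functions, and to Artstein-Avidan, Klartag and Milman \cite{AKM} and Lehec \cite{Leh09} in general. The Gaussian analogue of \eqref{eq:functional} was discovered for even functions by Nakamura and Tsuji \cite{NT}. See \cite{CFL} for functions that are not even, and \cite{NT2,CW} for inequalities involving several functions. These works rely on the heat flow or on the stability of Gaussians under rotations. For entropic formulations of reverse hypercontractivity, see \cite{BN}.

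On the discrete side, the case $t=0$ of Theorem \ref{thm:sets}(ii) is a theorem of Ahlswede, El Gamal and Pang \cite{AEP}. Lower bounds on the spread of $\langle x,y\rangle$ over large rectangles are central to the Gap-Hamming problem \cite{CR,RY}; those bounds do not identify the optimal exponent. When the marginals are unconstrained, asymptotic isoperimetric problems in product spaces are treated in \cite{ABS,AZ}, and the extremal probability of a rectangle under $P_\rho$ is studied in \cite{OPS}. To our knowledge, Theorems \ref{thm:cube}--\ref{thm:convex} are new, apart from the case just credited to \cite{AEP}.

Building a coupling one coordinate at a time is Marton's method \cite{Mar}; see also Dembo \cite{Dem}. The idea of running the two measures in opposite directions comes from Courtade, Fathi and Mikulincer \cite{CFM}, who used a time-reversed Brownian motion to prove Fathi's inequality. Our argument is closest to Lehec's simplification of theirs \cite{Leh25}, which rests on the independence of the forward and backward drifts. Lehec asks whether the inequalities of Nakamura and Tsuji can be reached by such methods. Theorem \ref{thm:cube} does this for reverse hypercontractivity, but we do not treat three or more functions. That arbitrary local couplings may be used in two different orders is familiar from the wiring of non-signalling boxes; see, e.g., \cite{BG}.

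\section{The Coupling Proof}

Let $\mu,\nu$ be probability measures on $\Omega^n$, with $\Omega$ finite. We read $X\sim\mu$ from left to right and $Y\sim\nu$ from right to left. Thus $\alpha_i$ denotes the conditional law of $X_i$ given $X_{<i}$, and $\beta_i$ denotes the conditional law of $Y_i$ given $Y_{>i}$. These are random probability measures on $\Omega$, with $\EE[\alpha_i]=\mu_i$ and $\EE[\beta_i]=\nu_i$. The chain rule gives
\begin{align}
H(\mu)=\sum_i\EE[H(\alpha_i)],\qquad H(\nu)=\sum_i\EE[H(\beta_i)], \label{eq:chain}
\end{align}
and likewise for relative entropies with respect to a product measure. When $\Omega=\{-1,1\}$, we identify a probability measure on $\Omega$ with its mean, and write $a_i,b_i\in[-1,1]$ in place of $\alpha_i,\beta_i$. The relative entropy of the measure with mean $a$ with respect to the uniform one is
$$
d(a) := \log2-h\Big(\frac{1-a}{2}\Big)=\sum_{j\geq1}\frac{a^{2j}}{2j(2j-1)}\geq\frac{a^2}{2}.
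$$
This is the Legendre transform of $L(\theta):=\log\cosh\theta$.

All four theorems rest on the following lemma. It allows any coupling at each coordinate, and still keeps $\alpha_i$ and $\beta_i$ independent.

\begin{lemma}\label{lem:coupling}
For each pair $\alpha,\beta$ of probability measures on $\Omega$, fix some $K_{\alpha,\beta}\in\Pi(\alpha,\beta)$. Then there is a coupling $(X,Y)$ of $\mu$ and $\nu$ with the following properties.
\begin{enumerate}[(a)]
\item For each $i$, the vectors $X_{<i}$ and $Y_{>i}$ are independent. In particular, so are $\alpha_i$ and $\beta_i$.
\item Given $(X_{<i},Y_{>i})$, the pair $(X_i,Y_i)$ has law $K_{\alpha_i,\beta_i}$.
\item Given $(X_{<i},Y_{\geq i})$, the variables $X_i$ and $Y_{<i}$ are independent.
\item $H(X,Y)=\sum_i\EE[H(K_{\alpha_i,\beta_i})]$.
\end{enumerate}
\end{lemma}

\begin{proof}
First draw $X\sim\mu$. Then, for $i=n,n-1,\dots,1$, use fresh randomness to draw $Y_i$ from $K_{\alpha_i,\beta_i}(\,\cdot\,|X_i)$, the conditional law of the second coordinate given the first. Here $\alpha_i$ is computed from $X_{<i}$ using $\mu$, and $\beta_i$ is computed from the coordinates $Y_{>i}$ already drawn, using $\nu$.

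We claim that, for $i=n,\dots,0$, the vector $Y_{>i}$ is independent of $X_{\leq i}$ and has the law prescribed by $\nu$. For $i=n$ there is nothing to prove. Suppose the claim holds for some $i\geq1$. Then the conditional law of $X_i$ given $(X_{<i},Y_{>i})$ is $\alpha_i$, which gives (b) for this $i$. By (b), the conditional law of $Y_i$ given $(X_{<i},Y_{>i})$ is $\beta_i$, a function of $Y_{>i}$ alone. Hence $Y_{\geq i}$ is independent of $X_{<i}$ and has the law prescribed by $\nu$. This is the claim for $i-1$. It follows that $Y\sim\nu$, and that (a) and (b) hold for all $i$.

Property (c) holds because $Y_{<i}$ is generated from $(X_{<i},Y_{\geq i})$ and fresh randomness. Finally, the joint law $\pi$ of $(X,Y)$ satisfies
$$
\pi(X,Y)=\prod_i\alpha_i(X_i)\prod_iK_{\alpha_i,\beta_i}(Y_i|X_i)=\prod_iK_{\alpha_i,\beta_i}(X_i,Y_i).
$$
Taking logarithms and expectations, and using (b), gives (d).
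\end{proof}

Choose each $K_{\alpha,\beta}$ to be optimal for $\cT(\alpha,\beta)$. Then (a), (b) and (d) give the tensorization inequality
\begin{align}
\cT(\mu,\nu)\leq\sum_i\EE[\cT(\alpha_i,\beta_i)],\qquad\mbox{with $\alpha_i$ and $\beta_i$ independent.} \label{eq:tensor}
\end{align}

For the cube we also need to solve the one-dimensional problem. Given $a,b\in[-1,1]$ and $\theta\geq0$, let
$$
J_\theta(a,b) := \max\big\{\theta\,\EE[XY]-I(X;Y)\big\},
$$
where $I$ is mutual information and the maximum is over pairs of signs with $\EE[X]=a$ and $\EE[Y]=b$.

\begin{lemma}\label{lem:twopoint}
We have $J_\theta(a,b)=\int_0^\theta\kappa_s(a,b)\,ds$, where
$$
\kappa_s(a,b) := k-\sqrt{z^2+a^2+b^2-2kab},\qquad k=\coth2s,\quad z=1/\sinh2s.
$$
Consequently,
\begin{align}
L(\theta)-J_\theta(a,b)\leq\frac{a^2+b^2}{2}\sinh^2\theta-ab\sinh\theta\cosh\theta. \label{eq:twopoint}
\end{align}
\end{lemma}

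\begin{proof}
Note that $k^2=1+z^2$. If $|a|=1$ or $|b|=1$, then $J_\theta(a,b)=\theta ab$ and $\kappa_s(a,b)=ab$, as claimed. Otherwise, the admissible laws are $(1+ax+by+mxy)/4$ with $|a+b|-1\leq m\leq1-|a-b|$, and $m=\EE[XY]$. The mutual information is strictly convex in $m$, with derivative
$$
\frac14\log\frac{(1+m)^2-(a+b)^2}{(1-m)^2-(a-b)^2},
$$
which runs from $-\infty$ to $+\infty$. So the maximizer in $J_s(a,b)$ is the point where this derivative equals $s$. For $s>0$, this equation rearranges to $m^2-2km+1-a^2-b^2+2kab=0$. As $m\leq1<k$, its solution is $m=\kappa_s(a,b)$. Differentiating the maximum value gives $\partial_sJ_s=\kappa_s$, and $J_0=0$.

Next, $L'(s)=\tanh s=k-z$, and concavity of the square root gives
$$
L'(s)-\kappa_s(a,b)=\sqrt{z^2+a^2+b^2-2kab}-z\leq\frac{a^2+b^2-2kab}{2z}=\frac{a^2+b^2}{2}\sinh2s-ab\cosh2s.
$$
Integrating over $[0,\theta]$ gives \eqref{eq:twopoint}.
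\end{proof}

We now prove the theorems. The optimality claims in Theorems \ref{thm:cube}, \ref{thm:sets} and \ref{thm:convex} are checked in Section \ref{sec:remarks}.

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Take $\varepsilon=1$ and $c(x,y)=-\log((1+\rho xy)/4)$, so that $\cT(\mu,\nu)=\min_\pi D(\pi\|P_\rho)$. Write $\rho=\tanh\theta$. Then $1+\rho xy=e^{\theta xy}/\cosh\theta$ for signs $x,y$, so in dimension one
$$
\cT(a,b)=d(a)+d(b)+L(\theta)-J_\theta(a,b).
$$
We have $\sinh^2\theta=\rho^2/(1-\rho^2)$ and $\sinh\theta\cosh\theta=\rho/(1-\rho^2)$. Therefore \eqref{eq:twopoint} and $a^2/2\leq d(a)$ give
\begin{align}
(1-\rho^2)\,\cT(a,b)\leq d(a)+d(b)-\rho ab. \label{eq:onedim}
\end{align}
Insert this in \eqref{eq:tensor}. By the chain rule, $\sum_i\EE[d(a_i)]=D(\mu\|\sigma)$ and $\sum_i\EE[d(b_i)]=D(\nu\|\sigma)$. By independence, $\sum_i\EE[a_ib_i]=\sum_i\EE[a_i]\,\EE[b_i]=\langle\bary(\mu),\bary(\nu)\rangle$. This proves \eqref{eq:main}.
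\end{proof}

The centered case of Theorem \ref{thm:sets} needs one more scalar inequality.

\begin{lemma}\label{lem:centered}
Let $a,b$ be independent random variables taking finitely many values in $[-1,1]$, with $\EE[a]=0$. Then $\EE|a-b|\leq1$ and
$$
d(\EE|a-b|)\leq\EE[d(a)]+\EE[d(b)].
$$
\end{lemma}

\begin{proof}
The first assertion follows from $|a-b|\leq1-ab$. For the second, convexity of $d$ lets us assume that $b$ is constant. Let $S=1$ if $a\geq b$ and $S=-1$ otherwise, and put $u:=\EE[S]$. Let $X$ be a random sign with $\EE[X|a]=a$. Then $X$ is uniform, $\EE|a-b|=\EE[SX]-ub$, and $I(S;X)\leq I(a;X)=\EE[d(a)]$. So, for every $\theta\geq0$,
$$
\theta\,\EE|a-b|-\EE[d(a)]-d(b)\leq\big(\theta\,\EE[SX]-I(S;X)\big)+\big(-\theta ub-d(b)\big)\leq J_\theta(u,0)+L(u\theta).
$$
Since $d$ is the Legendre transform of $L$, it suffices to show that $J_\theta(u,0)+L(u\theta)\leq L(\theta)$. We may assume $u\geq0$, and there is equality at $\theta=0$. For $\theta>0$, put $z=1/\sinh2\theta$ and define $v$ by $\sinh2v=u\sinh2\theta$. Convexity of $\sinh$ on $[0,\infty)$ gives $v\geq u\theta$. By Lemma \ref{lem:twopoint},
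$$
\partial_\theta\big(L(\theta)-J_\theta(u,0)\big)=\sqrt{z^2+u^2}-z=u\tanh v\geq u\tanh(u\theta)=\partial_\theta L(u\theta). \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Let $\mu,\nu$ be uniform on $A,B$. By the chain rule,
$$
\sum_i\EE[d(a_i)+d(b_i)]=2n\log2-\log(|A||B|).
$$
As $d(1-t)=\log2-h(t/2)$, we must show that the left side is at least $n\,d(1-t)$.

For signs with means $a,b$, the largest possible value of $\EE[XY]$ is $1-|a-b|$ and the smallest is $|a+b|-1$. Apply Lemma \ref{lem:coupling} once with each of these two extreme choices of $K$. We get two couplings supported on $A\times B$, under which $\EE\langle X,Y\rangle$ equals, respectively,
\begin{align}
\sum_i\big(1-\EE|a_i-b_i|\big)\qquad\mbox{and}\qquad\sum_i\big(\EE|a_i+b_i|-1\big). \label{eq:extremes}
\end{align}
By (a), the pair $(a_i,b_i)$ has the same law under both couplings.

In case (i), the first sum is at most $tn$, so $\frac1n\sum_i\EE|a_i-b_i|\geq1-t$. Moreover $\EE[a_i]=0$. Since $d$ is convex and increasing on $[0,1]$, Lemma \ref{lem:centered} gives
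$$
n\,d(1-t)\leq\sum_id(\EE|a_i-b_i|)\leq\sum_i\EE[d(a_i)+d(b_i)].
$$
In case (ii), the two sums in \eqref{eq:extremes} differ by at most $2tn$. As $|a-b|+|a+b|=2\max(|a|,|b|)$, this says that $\frac1n\sum_i\EE[\max(|a_i|,|b_i|)]\geq1-t$. We conclude by Jensen's inequality and $d(\max(|a|,|b|))\leq d(a)+d(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By \eqref{eq:chain} and \eqref{eq:tensor}, we have $G(\mu,\nu)\leq\sum_i\EE[G(\alpha_i,\beta_i)]\leq\sum_i\Phi(\mu_i,\nu_i)$, which is \eqref{eq:general}.

For the converse, fix $\alpha,\beta$ admissible in the definition of $\Phi(\bar\alpha,\bar\beta)$. Let $n=M^2$, and index the coordinates by the entries $(j,l)$ of an $M\times M$ array. Let $U=(U_1,\dots,U_M)$ consist of independent copies of $\alpha$. Given $U$, draw the entries $X_{jl}$ independently with laws $U_j$. Similarly, let $V=(V_1,\dots,V_M)$ consist of independent copies of $\beta$, and given $V$, draw the entries $Y_{jl}$ independently with laws $V_l$. So $X$ is mixed along rows and $Y$ along columns. Their laws $\mu,\nu$ have marginals $\bar\alpha,\bar\beta$, and
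$$
H(\mu)\geq H(X|U)=n\,\EE[H(\alpha)],\qquad H(\nu)\geq H(Y|V)=n\,\EE[H(\beta)].
$$
It remains to show that $\cT(\mu,\nu)\geq n\,\EE[\cT(\alpha,\beta)]-o(n)$ as $M\to\infty$.

Take an optimal coupling $(X,Y)$, and realize $U,V$ on the same probability space so that $(U,X)$ and $(V,Y)$ have the laws just described. Put $W:=(U,V)$, and note that $H(W)=O(M)$. Let $\alpha_{jl}$ and $\beta_{jl}$ be the conditional laws of $X_{jl}$ and $Y_{jl}$ given $W$. Since $H(X,Y)\leq H(W)+\sum_{j,l}H(X_{jl},Y_{jl}|W)$, we have
\begin{align}
\cT(\mu,\nu)\geq\sum_{j,l}\EE[\cT(\alpha_{jl},\beta_{jl})]-O(M). \label{eq:lower}
\end{align}
The entries of $X$ are independent given $U$, so
$$
\sum_{j,l}\EE[D(\alpha_{jl}\|U_j)]=\sum_{j,l}I(X_{jl};V|U)\leq I(X;V|U)\leq H(V)=O(M).
$$
By Pinsker's inequality, the average over $(j,l)$ of $\EE\|\alpha_{jl}-U_j\|_{TV}$ tends to zero. The same holds for $\EE\|\beta_{jl}-V_l\|_{TV}$.

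In dimension one, $\cT$ is bounded and uniformly continuous. Indeed, any coupling of two measures can be turned into a coupling of two nearby measures by changing each coordinate with small probability. So we may replace $\cT(\alpha_{jl},\beta_{jl})$ by $\cT(U_j,V_l)$ in \eqref{eq:lower}, at a cost of $o(n)$.

Finally, $\frac1n\sum_{j,l}\cT(U_j,V_l)$ is the integral of $\cT$ against the product of the empirical measures of $U$ and $V$. These converge in probability to the laws of $\alpha$ and $\beta$, whatever the dependence between $U$ and $V$. So the expectation of this integral tends to $\EE[\cT(\alpha,\beta)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Write $P=P_1\otimes\cdots\otimes P_n$, let $\mu=P(\,\cdot\,|A)$, and let $\nu\ll P$ be arbitrary. Apply Lemma \ref{lem:coupling} with maximal couplings, so that $K_{\alpha,\beta}(y,y)=\min(\alpha(y),\beta(y))$. Since $X\in A$, the Cauchy--Schwarz inequality gives $d_T(Y,A)^2\leq\sum_i\PP(X_i\neq Y_i|Y)^2$. By (c) and then (b),
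$$
\PP(X_i\neq Y_i\,|\,X_{<i},Y)=\PP(X_i\neq Y_i\,|\,X_{<i},Y_{\geq i})=\big(1-\alpha_i(Y_i)/\beta_i(Y_i)\big)_+.
$$
Jensen's inequality therefore yields
\begin{align}
\int d_T(y,A)^2d\nu\leq\sum_i\EE[Q(\alpha_i,\beta_i)],\qquad Q(\alpha,\beta) := \sum_{y:\,\beta(y)>0}\frac{(\beta(y)-\alpha(y))_+^2}{\beta(y)}. \label{eq:weak}
\end{align}

Let $\phi(s):=s\log s-s+1\geq0$. For fixed $g>0$, the function $s\mapsto(g-s)_+^2/g-2\phi(s)$ is concave on $[0,\infty)$, because its derivative is continuous on $(0,\infty)$ and its second derivative is $(2/g)1_{s<g}-2/s\leq0$. Its value at $s=1$ is $(g-1)_+^2/g$. This is at most $2\phi(g)$, since $\phi''\geq1/g$ on $[1,g]$. Hence every nonnegative random variable $s$ with mean $1$ satisfies
$$
\EE[(g-s)_+^2/g]\leq2\,\EE[\phi(s)]+2\phi(g).
$$
Condition on $\beta_i$, and apply this with $s=\alpha_i(y)/P_i(y)$ and $g=\beta_i(y)/P_i(y)$. The conditional mean of $s$ is $1$, by (a) and the hypothesis $\mu_i=P_i$. Multiplying by $P_i(y)$ and summing over $y$ and $i$, we obtain
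\begin{align}
\int d_T(y,A)^2d\nu\leq C\big(D(\mu\|P)+D(\nu\|P)\big) \label{eq:weakTal}
\end{align}
with $C=2$. Now take $d\nu\propto e^{d_T(y,A)^2/C}dP$. Then \eqref{eq:weakTal} becomes $\log\int e^{d_T(y,A)^2/C}dP\leq D(\mu\|P)=-\log P(A)$.

Suppose next that $P=\sigma$ and $A=-A$. Then $a_i$ has a symmetric law and is independent of $b_i$. For $a,b\in[0,1]$, direct computation gives
$$
\frac{Q(a,b)+Q(-a,b)}{2}=\frac{a^2+b^2}{2(1+b)}\quad\mbox{if }a\leq b,\qquad\frac{Q(a,b)+Q(-a,b)}{2}=\frac{a^2+b^2-2ab^2}{2(1-b^2)}\quad\mbox{if }a>b.
$$
Both expressions are at most $(a^2+b^2)/2\leq d(a)+d(b)$; for the second, use $a^2+b^2\leq2a$. As $Q(-a,-b)=Q(a,b)$, the bound holds for all signs of $a$ and $b$. So \eqref{eq:weak} gives \eqref{eq:weakTal} with $C=1$.
\end{proof}

\section{Remarks on the Approach}\label{sec:remarks}

\noindent{\bf Sharpness:} For Theorem \ref{thm:cube}, take $f=1+\delta x_1x_2$ and $g=1-\delta x_1x_2$ with $\delta$ small. Then
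$$
\int f(x)g(y)\,dP_\rho=1-\rho^2\delta^2,\qquad\|f\|_{L^p(\sigma)}\|g\|_{L^p(\sigma)}=1-(1-p)\delta^2+O(\delta^4).
$$
So \eqref{eq:functional} fails for these even functions when $p>1-\rho^2$. The derivation of \eqref{eq:functional} from \eqref{eq:main} then shows that the factor in \eqref{eq:main} is optimal.

For Theorem \ref{thm:sets}, let $n$ be even, and take $A=\{x:\sum_ix_i=0\}$ and $B=\{y:|\sum_iy_i|\geq(1-t)n\}$. Each $y\in B$ differs from one of $\pm(1,\dots,1)$ in at most $tn/2$ coordinates, so $|\langle x,y\rangle|\leq tn$ on $A\times B$. Thus (i) and (ii) both hold, and $|A||B|\geq2^ne^{nh(t/2)-o(n)}$. For $t=0$ there is exact equality for the sets $\{x:x_{2j-1}=x_{2j}\ \forall j\}$ and $\{y:y_{2j-1}=-y_{2j}\ \forall j\}$. We do not determine the exact maximum of $|A||B|$ for $0<t<1$.

For Theorem \ref{thm:convex}, let $P$ be the product of Bernoulli measures with rational parameter $q$, and let $A=\{x:\sum_ix_i=qn\}$. This set satisfies the hypothesis, and $P(A)\geq1/(n+1)$. If $\sum_iy_i=(q+\delta)n$ with $\delta>0$, then choosing $w$ proportional to $y$ gives $d_T(y,A)^2\geq\delta^2n/(q+\delta)$. The set of such $y$ has probability
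$$
\exp\Big(-\frac{n\delta^2}{2q(1-q)}\,(1+O(\delta))+o(n)\Big).
$$
Letting $n\to\infty$ and then $\delta\to0$, we see that any admissible constant in the exponent is at most $1/(2(1-q))$. This tends to $1/2$ as $q\to0$, and it equals $1$ for $q=1/2$.

\medskip

\noindent{\bf The optimal exponent at every correlation:} For indicator functions, \eqref{eq:functional} can be refined to a bound whose exponent is optimal for every size of the rectangle. As with the volume product, only $|A||B|$ enters.

\begin{proposition}\label{prop:rectangles}
Let $A,B\subset\{-1,1\}^n$ be nonempty, with $A=-A$, and let $\rho=\tanh\theta$ with $\theta\geq0$. Define $r\in[0,1]$ by $\max(|A||B|,2^n)=2^ne^{nh((1-r)/2)}$. Then
$$
P_\rho(A\times B)\geq\sigma(A)\sigma(B)\exp\big(n[J_\theta(r,0)-L(\theta)]\big).
$$
For each $r$ and $\theta$, there are sets for which equality holds up to a factor $e^{o(n)}$.
\end{proposition}

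\begin{proof}
Let $\mu,\nu$ be uniform on $A,B$, and use Lemma \ref{lem:coupling} with the couplings that attain $J_\theta$. By the Gibbs inequality, (b), (d) and \eqref{eq:chain},
$$
nL(\theta)+\log\frac{P_\rho(A\times B)}{\sigma(A)\sigma(B)}=\log\iint e^{\theta\langle x,y\rangle}d\mu\,d\nu\geq\theta\,\EE\langle X,Y\rangle-I(X;Y)=\sum_i\EE[J_\theta(a_i,b_i)].
$$
By Lemma \ref{lem:twopoint}, it suffices to prove that $\frac1n\sum_i\EE[\kappa_s(a_i,b_i)]\geq\kappa_s(r,0)$ for every $s>0$.

Put $R:=z^2+a^2+b^2$. Then $R\geq2a^2b^2$, and $(R-2a^2b^2)^2-(R^2-4k^2a^2b^2)=4a^2b^2(1-a^2)(1-b^2)\geq0$. Hence
$$
\Big(\frac{\sqrt{R-2kab}+\sqrt{R+2kab}}{2}\Big)^2=\frac{R+\sqrt{R^2-4k^2a^2b^2}}{2}\leq R-a^2b^2.
$$
Since $a_i$ is symmetric and independent of $b_i$, this and Jensen's inequality give
$$
\frac1n\sum_i\EE[\kappa_s(a_i,b_i)]\geq k-\sqrt{z^2+\bar u},\qquad\bar u:=\frac1n\sum_i\EE[a_i^2+b_i^2-a_i^2b_i^2]\leq1.
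$$
It remains to check that $\bar u\leq r^2$, and we may assume $r<1$. The function $\chi(u):=d(\sqrt u)$ is convex and increasing. The Taylor coefficients of $\chi'$ decrease, so $(1-u)\chi'(u)$ is decreasing. Thus $x\mapsto\chi(1-e^{-x})$ is concave, and therefore subadditive. In other words, $\chi(a^2+b^2-a^2b^2)\leq d(a)+d(b)$. By Jensen's inequality and the chain rule, $\chi(\bar u)\leq d(r)=\chi(r^2)$, as required.

For the last assertion, take $A=\{x:\sum_ix_i=0\}$ and $B=\{y:\sum_iy_i=2\lfloor rn/2\rfloor\}$, with $n$ even. Grouping pairs by their joint empirical distribution gives $\iint e^{\theta\langle x,y\rangle}d\mu\,d\nu=e^{nJ_\theta(r,0)+o(n)}$, while $|A||B|=2^ne^{nh((1-r)/2)+o(n)}$.
\end{proof}

\noindent{\bf The Euclidean inequality as a limit:} Let $\varphi,\psi$ be bounded continuous functions on $\mathbb{R}^m$ with $\varphi(x)+\psi(y)\leq|x-y|^2/2$. Write a point of $\{-1,1\}^{Nm}$ as $(x^{(1)},\dots,x^{(N)})$ with $x^{(l)}\in\{-1,1\}^m$, and put $S:=N^{-1/2}\sum_lx^{(l)}$. Apply \eqref{eq:functional} to $f=e^{\rho\varphi(S)/p}$ and $g=e^{\rho\psi(S)/p}$. By exchangeability, $\langle\bary(\mu),\bary(\nu)\rangle=\langle\int S\,d\mu,\int S\,d\nu\rangle$. Let $\gamma_\varphi$ denote the probability measure proportional to $e^\varphi\gamma$. As $N\to\infty$, the central limit theorem gives
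$$
\int e^{\rho\varphi}d\gamma\int e^{\rho\psi}d\gamma\cdot e^{\rho\langle\bary(\gamma_{\rho\varphi}),\bary(\gamma_{\rho\psi})\rangle}\leq\Big(\EE\big[e^{\rho|Z-Z'|^2/(2p)}\big]\Big)^p=\Big(\frac{1+\rho}{1-\rho}\Big)^{mp/2},
$$
where $Z,Z'$ are $\rho$-correlated standard Gaussian vectors. The right side tends to $1$ as $\rho\to1$. Hence
$$
\int e^\varphi d\gamma\int e^\psi d\gamma\leq1\qquad\mbox{whenever}\quad\int xe^{\varphi(x)}d\gamma(x)=0.
$$
This is the functional Blaschke--Santal\'o inequality in the form of property $(\tau)$ \cite{AKM,Leh25}, here for bounded continuous functions. So the Euclidean inequality descends from the two-point inequality \eqref{eq:onedim}, much as the Gaussian logarithmic Sobolev inequality does from its own two-point version.

\medskip

\noindent{\bf Why the order must be reversed:} Revealing both vectors from left to right also gives the inequality in \eqref{eq:tensor}, but with $\alpha_i$ and $\beta_i$ dependent. The loss already appears for $n=2$, with $d\mu=(1+\delta x_1x_2)\,d\sigma$ and $d\nu=(1-\delta x_1x_2)\,d\sigma$. Expanding the formula in Lemma \ref{lem:twopoint} shows that, for the cost in Theorem \ref{thm:cube},
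$$
\cT(a,b)=\frac{a^2+b^2-2\rho ab}{2(1-\rho^2)}+O(a^4+b^4).
$$
If both vectors are read in the same order and each step is coupled optimally, then the first step is free and makes $\EE[X_1Y_1]=\rho$. The second step has $a_2=\delta X_1$ and $b_2=-\delta Y_1$, so the total cost is $(1+\rho^2)\delta^2/(1-\rho^2)+O(\delta^4)$. For $\rho>0$ and small $\delta$, this exceeds the bound $\delta^2/(1-\rho^2)+O(\delta^4)$ given by \eqref{eq:main}. In opposite orders we have $a_1=b_2=0$, so the cross term is absent and the bound is met. The converse in Theorem \ref{thm:general} shows that this reversal is all that is needed: with prescribed marginals, no other coupling gives a better dimension-free inequality of the form \eqref{eq:general}.

\begin{thebibliography}{99}

\bibitem{AEP} R.~Ahlswede, A.~El Gamal and K.~F.~Pang. A two-family extremal problem in Hamming space. \emph{Discrete Math.} 49 (1984), 1--5.

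\bibitem{AZ} R.~Ahlswede and Z.~Zhang. Asymptotical isoperimetric problem. \emph{Proc. IEEE Information Theory Workshop}, 1999.

\bibitem{ABS} N.~Alon, R.~Boppana and J.~Spencer. An asymptotic isoperimetric inequality. \emph{Geom. Funct. Anal.} 8 (1998), 411--436.

\bibitem{AKM} S.~Artstein-Avidan, B.~Klartag and V.~Milman. The Santal\'o point of a function, and a functional form of the Santal\'o inequality. \emph{Mathematika} 51 (2004), 33--48.

\bibitem{Ball} K.~Ball. \emph{Isometric problems in $\ell_p$ and sections of convex sets}. PhD thesis, University of Cambridge, 1986.

\bibitem{BG} S.~Beigi and A.~Gohari. Monotone measures for non-local correlations. \emph{IEEE Trans. Inform. Theory} 61 (2015), 5185--5208.

\bibitem{BN} S.~Beigi and C.~Nair. Equivalent characterization of reverse Brascamp--Lieb-type inequalities using information measures. \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2016.

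\bibitem{Bor} C.~Borell. Positivity improving operators and hypercontractivity. \emph{Math. Z.} 180 (1982), 225--234.

\bibitem{CR} A.~Chakrabarti and O.~Regev. An optimal lower bound on the communication complexity of Gap-Hamming-Distance. \emph{SIAM J. Comput.} 41 (2012), 1299--1317.

\bibitem{CFL} D.~Cordero-Erausquin, M.~Fradelizi and D.~Langharst. On a Santal\'o point for Nakamura--Tsuji's Laplace transform inequality. \emph{Forum Math. Sigma}, 2025.

\bibitem{CFM} T.~A.~Courtade, M.~Fathi and D.~Mikulincer. Stochastic proof of the sharp symmetrized Talagrand inequality. \emph{C. R. Math. Acad. Sci. Paris} 362 (2024), 1779--1784.

\bibitem{CW} T.~A.~Courtade and E.~Wang. Generalized Blaschke--Santal\'o-type inequalities, without symmetry restrictions. arXiv:2509.08998.

\bibitem{Dem} A.~Dembo. Information inequalities and concentration of measure. \emph{Ann. Probab.} 25 (1997), 927--939.

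\bibitem{Fat} M.~Fathi. A sharp symmetrized form of Talagrand's transport-entropy inequality for the Gaussian measure. \emph{Electron. Commun. Probab.} 23 (2018), no.~81.

\bibitem{Leh09} J.~Lehec. A direct proof of the functional Santal\'o inequality. \emph{C. R. Math. Acad. Sci. Paris} 347 (2009), 55--58.

\bibitem{Leh25} J.~Lehec. On the stochastic proof of the Blaschke--Santal\'o inequality. arXiv:2512.08454.

\bibitem{Mar} K.~Marton. A measure concentration inequality for contracting Markov chains. \emph{Geom. Funct. Anal.} 6 (1996), 556--571.

\bibitem{MORSS} E.~Mossel, R.~O'Donnell, O.~Regev, J.~Steif and B.~Sudakov. Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality. \emph{Israel J. Math.} 154 (2006), 299--336.

\bibitem{NT} S.~Nakamura and H.~Tsuji. The functional volume product under heat flow. arXiv:2401.00427.

\bibitem{NT2} S.~Nakamura and H.~Tsuji. A generalized Legendre duality relation and Gaussian saturation. arXiv:2409.13611.

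\bibitem{OPS} O.~Ordentlich, Y.~Polyanskiy and O.~Shayevitz. A note on the probability of rectangles for correlated binary strings. arXiv:1909.01221.

\bibitem{RY} A.~Rao and A.~Yehudayoff. Anticoncentration and the exact Gap-Hamming problem. \emph{SIAM J. Discrete Math.} 36 (2022).

\bibitem{Tal88} M.~Talagrand. An isoperimetric theorem on the cube and the Kintchine--Kahane inequalities. \emph{Proc. Amer. Math. Soc.} 104 (1988), 905--909.

\bibitem{Tal95} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81 (1995), 73--205.

\end{thebibliography}

\end{document}
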